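\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}
\def\M{{\bf M}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cK{{\cal K}}
\def\cR{{\cal R}}
\def\cS{{\cal S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\large\bf On the number of maximal separated set-systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small
The purity theorems give the size of a maximal strongly, weakly or chord
separated collection of subsets of $\{1,\ldots,n\}$. We prove that the
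\emph{number} of such collections is $\exp((h+o(1))n^d)$ for a constant $h$,
where $d=2,2,3$, respectively. The same holds for weakly separated collections
of $k$-element sets when $k/n$ converges. In particular, the logarithm of the
number of simple arrangements of $n$ pseudolines, divided by $n^2$, has a
limit. We also obtain a variational principle for the number of collections
with a given macroscopic shape.
\end{quote}

\section{Introduction}\label{sec:intr}

We write $[n]=\{1,\ldots,n\}$. The number of sign changes in a real vector $x$,
with zeros skipped, is denoted by $\var(x)$. Logarithms are natural unless
a base is shown.
\medskip

\noindent\textbf{Definition 1}~ Let $A,B\subseteq[n]$ and
$x={\bf 1}_A-{\bf 1}_B$. The sets $A,B$ are
\begin{itemize}
\item[(i)] \emph{strongly separated} if $\var(x)\le1$;
\item[(ii)] \emph{weakly separated} if $\var(x_1,\ldots,x_n,|B|-|A|)\le2$;
\item[(iii)] \emph{chord separated} if $\var(x)\le2$.
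\end{itemize}
A collection of sets has one of these properties if every pair in it does.
\medskip

Relations (i) and (ii) are those of Leclerc and Zelevinsky~\cite{LZ}, rewritten
in terms of signs, and (iii) is due to Galashin~\cite{Ga}. Each implies the
next, and the last two agree when $|A|=|B|$.

We treat four settings at once. In each of them \emph{purity} holds: all
inclusion-wise maximal collections have the same size $V_n$.
\begin{itemize}
\item[(S)] Strongly separated collections in $2^{[n]}$. Here
$V_n=\binom{n+1}2+1$, by~\cite{LZ}.
\item[(W)] Weakly separated collections in $2^{[n]}$. Again
$V_n=\binom{n+1}2+1$. This was conjectured in~\cite{LZ} and proved by Danilov,
Karzanov and Koshevoy~\cite{DKK}; see also~\cite{OPS}.
\item[(G)] Weakly separated collections of $k$-element subsets of $[n]$. Here
$V_n=k(n-k)+1$; see Oh, Postnikov and Speyer~\cite{OPS}. We assume that
$k=k(n)$ and $k/n\to\alpha\in(0,1)$.
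\item[(C)] Chord separated collections in $2^{[n]}$. Here
$V_n=\sum_{i\le3}\binom ni$, by~\cite{Ga}.
\end{itemize}
Let $\M_n$ be the set of maximal collections. Put $d=3$ in setting (C) and $d=2$
otherwise, and let $v=\lim V_n/n^d$.

The members of $\M_n$ have well-known models. In (S) they are the rhombus
tilings of a $2n$-gon; equivalently, the commutation classes of reduced words
of the longest permutation, or the simple marked arrangements of $n$
pseudolines~\cite{El,Kn,LZ}. In (W) they are the generalized tilings
of~\cite{DKK}. In (G) they are the clusters of Pl\"ucker coordinates on the
Grassmannian, described by reduced plabic graphs~\cite{OPS}. In (C) they are the
fine zonotopal tilings of the three-dimensional cyclic zonotope~\cite{Ga}.

Purity says how large a maximal collection is. The next question is how many
there are, and it has been studied mostly in setting (S). Knuth~\cite{Kn} showed
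that $\log|\M_n|$ has order $n^2$. His bounds were improved
in~\cite{Fe,FV,DM,CDFS,Da}, and the best ones known to us are
\[
0.2721\le\liminf\frac{\log_2|\M_n|}{n^2}\le\limsup\frac{\log_2|\M_n|}{n^2}\le0.6496 .
\]
Numerical estimates for the corresponding entropy appear in the physics of
quasicrystals~\cite{WDMB}. To our knowledge, the upper and lower limits were not
known to coincide in any of the four settings. We prove that they do.
\medskip

\noindent\textbf{Theorem A}~ \emph{In each of the settings} (S), (W), (G), (C)
\emph{there exists a finite limit}
\[
h=\lim_{n\to\infty}n^{-d}\log|\M_n| .
\]
\emph{In setting} (G) \emph{it depends only on $\alpha$.}
\medskip

This is a special case of a theorem that counts collections by their shape.
\medskip

\noindent\textbf{Definition 2}~ The \emph{profile} of $X\subseteq[n]$ is the
function $f_X$ on $[0,1]$ that interpolates linearly the values
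$f_X(i/n)=|X\cap[i]|/n$. Let $\cF$ be the compact space, with the uniform
metric, of nondecreasing 1-Lipschitz functions $f$ on $[0,1]$ with $f(0)=0$. In
setting (G) we also require $f(1)=\alpha$. For a nonempty closed
$\cS\subseteq\cF$, a collection $\cC\in\M_n$ is \emph{$\delta$-close to $\cS$}
if all but at most $\delta n^d$ of its members have their profiles within
$\delta$ of $\cS$. The number of such $\cC$ is denoted by $N_n(\cS,\delta)$.
\medskip

\noindent\textbf{Theorem B}~ \emph{In each of the four settings and for every
nonempty closed $\cS\subseteq\cF$,}
\[
\lim_{\delta\to0}\liminf_{n\to\infty}\frac{\log N_n(\cS,\delta)}{n^d}
=\lim_{\delta\to0}\limsup_{n\to\infty}\frac{\log N_n(\cS,\delta)}{n^d}.
\]
\emph{The common value $H(\cS)$, possibly $-\infty$, is given by the variational
formulas \eqref{eq:var} and \eqref{eq:H} below.}
\medskip

Since $N_n(\cF,\delta)=|\M_n|$ for large $n$, Theorem~A is the case $\cS=\cF$.
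We do not evaluate the constants $h$, and we do not prove that the most likely
shape is unique.

The outline of the proof follows the variational principle of Cohn, Kenyon and
Propp~\cite{CKP} for domino tilings. One cuts a surface into nearly flat pieces
and glues copies of them together again. Menz and Tassy~\cite{MT} showed that an
extension theorem can replace exact solvability in such an argument. For us the
extension theorem is purity.

Two obstacles are specific to our problem. First, the number of edge directions
grows with $n$. We group the elements of $[n]$ into $m$ blocks, as in the lower
bound constructions of~\cite{FV,DM}, and prove that this loses only
$O(n^d\log m/m)$ in the logarithm of the count. Second, gluing needs some slack
in the separation conditions. These conditions are nonlinear, so we cannot rely
on averaging two surfaces to produce it. Instead we apply a totally positive
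matrix close to the identity. The main point is that such a matrix has an
integer version which preserves separation exactly and is almost injective.

Section~\ref{sec:compr} passes to boundedly many blocks.
Section~\ref{sec:model} introduces a lattice model and states its variational
principle, Theorem~\ref{tm:var}. Section~\ref{sec:proof} derives Theorem~B from
that principle, which is then proved in Sections~\ref{sec:upper}
and~\ref{sec:lower}. Section~\ref{sec:concl} treats limit shapes and
$\omega$-chamber collections, including rhombus tilings of polygons with a fixed
number of sides.

\section{Compressed collections}\label{sec:compr}

We shall often use three elementary facts about sign changes.
\begin{itemize}
\item[(V1)] Replacing two adjacent entries by their sum does not increase $\var$.
\item[(V2)] Splitting an entry into two summands that do not have opposite signs
does not change $\var$.
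\item[(V3)] The condition $\var(x)\le2$ is invariant under cyclic shifts of $x$,
because the number of sign changes around a circle is even.
\end{itemize}

Let $B\subseteq[n]$ be an interval. To \emph{compress $B$} in a set $X$ is to
replace $X\cap B$ by the initial segment of $B$ of the same size. By (V1) and
(V2), doing so in all members of a collection preserves each of the three kinds
of separation.

Let $w(N)$ be the number of all weakly separated collections in $2^{[N]}$. Each
of them has at most $V(N):=\binom{N+1}2+1$ members.

\begin{lemma}\label{lm:block}
Let $\cC\subseteq2^{[n]}$ be weakly separated, and let $\cC'$ be obtained from
it by compressing an interval $B$ of size $N$. Then $|\cC|\le|\cC'|+V(N)$. The
number of weakly separated collections giving the same $\cC'$ is at most
\[
w(N)\,2^{V(N)}\binom{V(n)+V(N)}{V(N)}.
\]
\end{lemma}

\begin{proof}
Associate to $X$ the vector $({\bf 1}_X,-|X|)$, whose entries sum to zero. Shift
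its coordinates cyclically so that $B$ comes first, and write the result as
$(X',X'')$ with $X'={\bf 1}_{X\cap B}$. By (V3), the difference of two such
vectors coming from $\cC$ has at most two sign changes. Merging all entries of
$X''$ into one shows that $\cR=\{X\cap B\colon X\in\cC\}$ is weakly separated in
$2^B$. So there are at most $w(N)$ possibilities for $\cR$, and $|\cR|\le V(N)$.

For each $i$ consider the members of $\cC$ with $|X\cap B|=i$. Let $\cR_i$ and
$\cA_i$ be the sets of their vectors $X'$ and $X''$, and let
$\Gamma_i\subseteq\cR_i\times\cA_i$ be the set of their pairs $(X',X'')$. Put
$b_i=|\cR_i|$ and $a_i=|\cA_i|$. The sets $\cA_i$ are determined by $\cC'$, and
$\sum a_i=|\cC'|$.

Suppose that $(X',X''),(Y',Y'')\in\Gamma_i$, with $X'\ne Y'$ and $X''\ne Y''$.
Both $X'-Y'$ and $X''-Y''$ are nonzero and have sum zero, so each has a sign
change. Their concatenation has at most two. Hence each has exactly one, and
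their first nonzero entries have opposite signs.

Order $\cR_i$ increasingly and $\cA_i$ decreasingly with respect to the
lexicographic order. We have just shown that $\Gamma_i$ is a chain in the
product order. It projects onto both factors. So, if nonempty, it is a path
between opposite corners of a $b_i\times a_i$ grid with steps
$(1,0),(0,1),(1,1)$. In particular $|\Gamma_i|\le a_i+b_i$, which gives the
first assertion.

Such a path is determined by the column at which it enters each row, together
with one bit per row telling whether it enters diagonally. So there are at most
$2^{b_i}\binom{a_i+b_i}{b_i}$ paths. It remains to observe that
\[
\prod_i\binom{a_i+b_i}{b_i}\le\binom{\sum a_i+\sum b_i}{\sum b_i}
\le\binom{V(n)+V(N)}{V(N)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:crude}
$\log w(n)=O(n^2)$.
\end{lemma}

\begin{proof}
Compress the two halves of $[n]$. Only $O(n^2)$ sets can result, and hence only
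$2^{O(n^2)}$ collections. Lemma~\ref{lm:block} gives
\[
\log w(n)\le\log w(\lfloor n/2\rfloor)+\log w(\lceil n/2\rceil)+O(n^2),
\]
and the claim follows by induction.
\end{proof}

For $n\ge m\ge3$, divide $[n]$ into the \emph{blocks}
\[
B_j=\{\lfloor(j-1)n/m\rfloor+1,\ldots,\lfloor jn/m\rfloor\},\qquad j=1,\ldots,m.
\]
A set is \emph{compressed} if it meets every block in an initial segment. Let
$\bar\cC$ be the result of compressing all blocks in $\cC$.

\begin{prop}\label{pr:compr}
There is an absolute constant $b$ such that, in each of the four settings:

{\rm(i)} $\log|\M_n|\le bn^d$;

{\rm(ii)} $|\bar\cC|\ge V_n-bn^d/m$ for all $\cC\in\M_n$;

{\rm(iii)} at most $\exp(bn^d\log m/m)$ members of $\M_n$ have the same
$\bar\cC$.
\end{prop}

\begin{proof}
In (S), (W) and (G) the collections are weakly separated, so (i) follows from
Lemma~\ref{lm:crude}. Apply Lemma~\ref{lm:block} to the blocks one after
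another. Each has size $N$ between $n/(2m)$ and $2n/m$. One step loses
$O(n^2/m^2)$ members. The logarithm of its number of preimages is
$O(n^2\log m/m^2)$, by Lemma~\ref{lm:crude} and the inequality
$\binom uz\le(eu/z)^z$. Summing over the blocks gives (ii) and (iii).

In (C) the members of any fixed cardinality form a weakly separated collection,
and compression preserves cardinality. Apply the same estimates to each of the
$n+1$ cardinalities.
\end{proof}

\section{Separated sets of lattice points}\label{sec:model}

\subsection{The model}

Fix integers $r\ge1$ and $p\ge r+1$, and a real number $\lambda\ge1$. We consider
two cases:
\begin{itemize}
\item[(a)] $E=\R^p$, $d=r+1$, and $\pi(x)=(\sum_jj^ax_j)_{a=0,\ldots,r}$;
\item[(b)] $E=\{x\in\R^p\colon\sum x_j=0\}$, $d=r$, and
$\pi(x)=(\sum_jj^ax_j)_{a=1,\ldots,r}$.
\end{itemize}
Put $\Lambda=E\cap\Z^p$ and $\cK=\{x\in E\colon\var(x)\le r\}$. The set $\cK$ is
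a closed cone, not convex in general. We use the maximum norm on $E$ and on
$\R^d$, and write $K^\delta$ for the open $\delta$-neighborhood of a set $K$ in
$E$.
\medskip

\noindent\textbf{Definition 3}~ A set $S\subseteq E$ is \emph{separated} if
$x-y\in\cK$ for all $x,y\in S$.
\medskip

For nonzero $x\in\cK$ there is a polynomial $q$ of degree at most $r$ such that
$q(j)x_j>0$ whenever $x_j\ne0$. Then $\sum q(j)x_j>0$, so $\pi(x)\ne0$. By
compactness there is $c\ge1$ such that
\begin{equation}\label{eq:lip}
c^{-1}\|x\|\le\|\pi x\|\le c\|x\|\qquad\text{for all }x\in\cK.
\end{equation}
Thus $\pi$ is injective and bi-Lipschitz on every separated set. It maps
$\Lambda$ into $\Z^d$.

For bounded $U\subset E$ define
\[
Z(U)=\sum_D\lambda^{|D|},
\]
where $D$ runs over the separated subsets of $U\cap\Lambda$, including the empty
one. For compact $K\subset E$, define the upper and lower \emph{pressures}, with
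$t$ real, by
\[
P^+(K)=\lim_{\delta\to0}\limsup_{t\to\infty}\frac{\log Z(tK^\delta)}{t^d},\qquad
P^-(K)=\lim_{\delta\to0}\liminf_{t\to\infty}\frac{\log Z(tK^\delta)}{t^d}.
\]

\subsection{Elementary properties}

The first lemma lets us discard any small fraction of the points of a separated
set.

\begin{lemma}\label{lm:sparse}
Let $U\subset E$ be bounded. The separated subsets of $tU\cap\Lambda$ have
$O(t^d)$ points, and $\log Z(tU)=O(t^d)$. Moreover, there is a function $\psi$
with $\psi(\eta)\to0$ as $\eta\to0$ such that, for each $\eta>0$ and all large
$t$, the sets with at most $\eta t^d$ points contribute at most
$\exp(\psi(\eta)t^d)$ to $Z(tU)$.
\end{lemma}

\begin{proof}
Enclose $\pi(tU)$ in a cube with $M=O(t^d)$ integer points, and list these points
along a path with unit steps. Let $D$ be a separated subset with $q\ge1$ points.
Then $q\le M$, and there are at most $\binom Mq$ choices for $\pi(D)$.

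Given $\pi(D)$, lift its points in the order of the path. The first has $O(t^p)$
lifts. A point lying $g$ steps after its predecessor has at most $(3cg)^p$
lifts, by~\eqref{eq:lip}. The gaps $g$ sum to less than $M$, so their product is
at most $(M/q)^q$. Hence the sets with $q$ points contribute at most
\[
O(t^p)\,(c'M/q)^{(p+1)q}
\]
for some constant $c'\ge e$. The function $q\log(c'M/q)$ increases on $(0,M]$.
Summing over $q\le M$, or over $q\le\eta t^d$, gives the assertions.
\end{proof}

The function $Z$ is monotone, is invariant under translations by $\Lambda$, and
satisfies $Z(U\cup U')\le Z(U)Z(U')$. Together with Lemma~\ref{lm:sparse} and
the definitions, this gives the following properties.
\begin{itemize}
\item[(P1)] $0\le P^-\le P^+$. Both functions are monotone, and they are bounded
on sets of bounded diameter.
\item[(P2)] $P^\pm(aK+z)=a^dP^\pm(K)$ for $a>0$ and $z\in E$.
\item[(P3)] $P^+(K\cup K')\le P^+(K)+P^+(K')$.
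\item[(P4)] For every $K$ and $\eta>0$ there is $\delta>0$ such that
$P^\pm(K')\le P^\pm(K)+\eta$ for all compact $K'\subset K^\delta$.
\end{itemize}
For (P2), round $tz$ to a lattice point; the bounded error is absorbed by
doubling $\delta$.

\subsection{The variational principle}

Let $\G$ be the set of linear maps $\ell\colon\R^d\to E$ such that $\pi\ell$ is
the identity and $\ell(\R^d)\subseteq\cK$. It is compact, by~\eqref{eq:lip}. In
case (a), a theorem of Gantmacher and Krein~\cite{GK} identifies $\G$ with the
totally nonnegative Grassmannian of $d$-planes in $\R^p$; we shall not need this
description. With $Q=[0,1]^d$, define the \emph{surface tension}
\[
\sigma(\ell)=P^+(\ell Q),\qquad\ell\in\G.
\]
It is nonnegative, bounded and upper semicontinuous, by (P1) and (P4).

Let $S$ be a compact separated set and $A=\pi S$. The inverse $f\colon A\to S$ of
$\pi$ is $c$-Lipschitz. Extend it to a map $f\colon\R^d\to E$ whose Lipschitz
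constant depends only on $E$ and $c$. By the theorems of Rademacher and
Lebesgue~\cite{EG}, almost every $x\in A$ is a density point of $A$ at which $f$
is differentiable. At such a point every direction $u$ is approximated by points
$x+\tau u+o(\tau)$ of $A$. Hence $Df(x)$ is independent of the extension and,
since $\cK$ is closed, belongs to $\G$. Put
\[
\cE(S)=\int_A\sigma(Df(x))\,dx .
\]

\begin{theorem}\label{tm:var}
For every compact $K\subset E$,
\begin{equation}\label{eq:var}
P^-(K)=P^+(K)=\max\{\cE(S)\colon S\subseteq K\text{ compact and separated}\}.
\end{equation}
\end{theorem}

We denote the common value by $P(K)$.

\section{Proof of Theorem B}\label{sec:proof}

In this section we take Theorem~\ref{tm:var} for granted. Fix one of the four
settings, $m\ge3$ and $\lambda\ge1$. For $X\subseteq[n]$ let
$x=(|X\cap B_1|,\ldots,|X\cap B_m|)$. Choose the lattice model and a point
$\varphi(X)\in\Lambda$ as follows, where $e_j$ denotes the $j$th unit vector.
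\[
\begin{array}{c|ccc|l}
\text{setting}&\text{case}&p&r&\varphi(X)\\ \hline
\text{(S)}&\text{(a)}&m&1&x\\
\text{(W)}&\text{(b)}&m+1&2&(x,-|X|)\\
\text{(G)}&\text{(b)}&m&2&x-|X|e_m\\
\text{(C)}&\text{(a)}&m&2&x
\end{array}
\]
The two meanings of $d$ agree. The map $\varphi$ is unchanged by compression and
is injective on the compressed sets of the setting. By (V1) and (V2), a
collection of compressed sets is separated in the sense of the setting if and
only if its image is separated in the sense of Definition~3. In particular,
$\varphi(\cC)$ is separated for $\cC\in\M_n$, and it carries the same
information as $\bar\cC$.

For a function $f$ on $[0,1]$, define $\varphi_m(f)\in E$ by the same formulas,
with $x_j=f(j/m)-f((j-1)/m)$ and with $f(1)$ in place of $|X|$. Then
\begin{equation}\label{eq:prof}
\|\varphi(X)/n-\varphi_m(f_X)\|\le2/n .
\end{equation}
Let $K=\varphi_m(\cS)$ and
\[
a(m,\lambda)=P(K)-v\log\lambda .
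\]
Denote by $H^+_\delta$ and $H^-_\delta$ the upper and lower limits of
$n^{-d}\log N_n(\cS,\delta)$, and by $H^\pm$ their limits as $\delta\to0$.
Clearly $H^-\le H^+$.

\begin{lemma}\label{lm:Hup}
$H^+\le a(m,\lambda)+b(\log m+\log\lambda)/m$.
\end{lemma}

\begin{proof}
Let $\cC$ be $\delta$-close to $\cS$, with $n$ large. By~\eqref{eq:prof}, the set
$D=\varphi(\cC)$ is the disjoint union of a subset of $nK^{3\delta}$ and a set of
at most $\delta n^d$ points. All of $D$ lies in $nU$ for a fixed bounded $U$.
By Proposition~\ref{pr:compr}(ii),(iii) and Lemma~\ref{lm:sparse},
\[
N_n(\cS,\delta)\,\lambda^{V_n-bn^d/m}
\le e^{bn^d\log m/m}\,Z(nK^{3\delta})\,e^{\psi(\delta)n^d}.
\]
Take logarithms and divide by $n^d$. Then let $n\to\infty$ and $\delta\to0$.
\end{proof}

\begin{lemma}\label{lm:Hlow}
If $m\ge2/\delta$, then
$a(m,\lambda)\le v/\lambda+\max\{H^-_\delta,\ b-\delta\log\lambda\}$.
\end{lemma}

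\begin{proof}
The polytope $\varphi_m(\cF)$ has an interior point $z$ in $E$; in setting (G)
this uses $0<\alpha<1$. For small $\theta>0$, the compact set
$K_\theta=(1-\theta)K+\theta z$ lies in the interior of this polytope. Let
$U=(K_\theta)^{\theta'}$, where $0<\theta'\le\theta$ is so small that the closure
of $U$ also lies in the interior.

For large $n$, every point of $nU\cap\Lambda$ equals $\varphi(X)$ for a
compressed set $X$ of the setting. There is then $f\in\cS$ that differs from
$f_X$ by $O(m\theta)+o(1)$ at all points $j/m$. Both functions are nondecreasing
and 1-Lipschitz, so between these points the difference grows by at most
$1/m\le\delta/2$. Thus $f_X$ is within $\delta$ of $\cS$, provided $\theta$ is
small enough and $n$ is large.

A separated subset of $nU\cap\Lambda$ therefore corresponds to a separated
collection of sets with profiles within $\delta$ of $\cS$. Extend it to some
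$\cC\in\M_n$. By purity, $|\cC|=V_n$. If $\cC$ is not $\delta$-close to $\cS$,
then fewer than $V_n-\delta n^d$ of its members have such profiles. Using
Proposition~\ref{pr:compr}(i), we obtain
\[
Z(nU)\le N_n(\cS,\delta)(1+\lambda)^{V_n}+e^{bn^d}(1+\lambda)^{V_n-\delta n^d}.
\]
Consequently,
\[
P^-(K_\theta)\le v\log(1+\lambda)+\max\{H^-_\delta,\ b-\delta\log\lambda\}.
\]
By (P2) and Theorem~\ref{tm:var}, the left side equals $(1-\theta)^dP(K)$. Let
$\theta\to0$, and use $\log(1+\lambda)\le\log\lambda+1/\lambda$.
\end{proof}

The two lemmas give, for every $\delta>0$,
\[
H^+\le\liminf_{\lambda\to\infty}\liminf_{m\to\infty}a(m,\lambda)
\le\limsup_{\lambda\to\infty}\limsup_{m\to\infty}a(m,\lambda)\le H^-_\delta .
\]
Letting $\delta\to0$, we get $H^+=H^-$, and
\begin{equation}\label{eq:H}
H(\cS)=\lim_{\lambda\to\infty}\ \limsup_{m\to\infty}\
\bigl(P(\varphi_m\cS)-v\log\lambda\bigr).
\end{equation}
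The right side involves $k$ only through $\alpha$. Also $0\le H(\cF)\le b$.
Thus Theorems~B and~A follow from Theorem~\ref{tm:var}.

\section{The upper bound}\label{sec:upper}

We return to the general model of Section~\ref{sec:model}.

\begin{lemma}\label{lm:select}
Every nonempty compact $K$ contains a compact separated set $S$ with
$P^+(S)=P^+(K)$.
\end{lemma}

\begin{proof}
Suppose not. Then every nonempty compact separated $S\subseteq K$ has an open
neighborhood $U_S$ such that $\limsup t^{-d}\log Z(tU_S)<P^+(K)$. These sets $S$
form a compact space in the Hausdorff metric, and the condition of being
contained in a given $U_S$ is open. So we can choose finitely many of the
neighborhoods, say $U_1,\ldots,U_J$, such that every $S$ lies in one of them.

For small $\delta$, every finite separated subset of $K^\delta$ also lies in one
of the $U_j$. Indeed, a sequence of counterexamples with $\delta\to0$ would have
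a Hausdorff limit point. That limit is a separated subset of $K$ and lies in some
$U_j$, a contradiction. Hence $Z(tK^\delta)\le\sum_jZ(tU_j)$, which gives
$P^+(K)<P^+(K)$.
\end{proof}

\begin{prop}\label{pr:upper}
$P^+(S)\le\cE(S)$ for every compact separated set $S$.
\end{prop}

\begin{proof}
Let $A$ and $f$ be as in the definition of $\cE(S)$. Divide $\R^d$ into closed
grid cubes of side $1/N$. For $x$ in the interior of the cube $z+Q/N$, put
\[
K_N(x)=N\bigl(f(A\cap(z+Q/N))-f(z)\bigr).
\]
By (P2) and (P3),
\[
P^+(S)\le\int_{\R^d}P^+(K_N(x))\,dx .
\]
The integrands are uniformly bounded, by (P1), and vanish outside a fixed
bounded set. If $x\notin A$, then $K_N(x)$ is empty for large $N$. For almost
every $x\in A$, the set $K_N(x)$ lies within $o(1)$ of $Df(x)Q$ as $N\to\infty$.
So (P4) gives $\limsup_NP^+(K_N(x))\le\sigma(Df(x))$. The reverse Fatou lemma
finishes the proof.
\end{proof}

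\section{The lower bound}\label{sec:lower}

We first prove the lower bound for sets that satisfy the separation condition
with some slack. Then we show that this slack can be created at an arbitrarily
small cost.

\subsection{Gluing along a strict set}

\noindent\textbf{Definition 4}~ A separated set $S$ is \emph{strict} if there is
$\eps\in(0,1)$ with the following property: for $x,y\in S$, every $z\in E$ with
$\|z-(x-y)\|\le\eps\|x-y\|$ belongs to $\cK$.

\begin{prop}\label{pr:glue}
$P^-(S)\ge\cE(S)$ for every compact strict set $S$.
\end{prop}

\begin{proof}
Let $A,f,\eps$ be as above. Fix $\theta>0$ and $\eta\in(0,1)$, and put
$\delta=\eps\eta/(4cc_1)$. Here $c_1\ge1$ is the constant in~\eqref{eq:near}
below, which depends only on $E$ and $r$.
\smallskip

\emph{Step 1: finitely many model pieces.} By the definition of $\sigma$, for each
$\ell\in\G$ there is $t\ge1/\delta$ such that
\begin{equation}\label{eq:piece}
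\log Z\bigl(t(\ell Q)^\delta\bigr)\ge(\sigma(\ell)-\eta)t^d .
\end{equation}
The maps $\ell'\in\G$ with $\|\ell'-\ell\|<\delta$ and
$\sigma(\ell')<\sigma(\ell)+\eta$ form a neighborhood of $\ell$. Cover $\G$ by
finitely many such neighborhoods $O_1,\ldots,O_J$, with centers $\ell_j$ and
corresponding numbers $t_j$.

For almost every $x\in A$ we have, as $\rho\to0$,
\begin{equation}\label{eq:unif}
\sup_{\|y-x\|\le\rho}\Bigl(\dist(y,A)+\|f(y)-f(x)-Df(x)(y-x)\|\Bigr)=o(\rho).
\end{equation}
By Egorov's theorem and inner regularity, there are disjoint compact sets
$A_1,\ldots,A_J\subseteq A$ such that $\vol(A\setminus\bigcup A_j)<\eta$,
$Df(x)\in O_j$ for $x\in A_j$, and \eqref{eq:unif} holds uniformly on
$\bigcup A_j$.
\smallskip

\emph{Step 2: placing copies of the pieces.} Let $T$ be large and
$\rho_j=(1+\eta)t_j/T$. Consider the cells $z+[0,\rho_j)^d$, with
$z\in\rho_j\Z^d$, that meet $A_j$. There are at least $\vol(A_j)/\rho_j^d$ of
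them. For each such cell choose $w\in\Lambda$ with $\|w-Tf(z)\|\le p$, and define
the \emph{window} of type $j$
\[
W=w+t_j(\ell_jQ)^\delta .
\]
We claim that for every $u\in W$ there is $y\in A$ such that
\begin{equation}\label{eq:near}
\|u-Tf(y)\|\le c_1\delta t_j,\qquad
\dist\bigl(y,\ z+(t_j/T)Q\bigr)\le\delta t_j/T .
\end{equation}
Indeed, $u$ is within $\delta t_j$ of $w+t_j\ell_j(q)$ for some $q\in Q$. Put
$y_0=z+t_jq/T$, and take a point $x\in A_j$ of the cell. Both $z$ and $y_0$ are
within $\rho_j$ of $x$. So \eqref{eq:unif} gives
\[
Tf(y_0)=Tf(z)+t_jDf(x)q+o(1),
\]
and it also gives a point $y\in A$ with $\|y-y_0\|=o(1/T)$. These estimates are
uniform over all cells as $T\to\infty$. Since $\|Df(x)-\ell_j\|<\delta$ and
$\delta t_j\ge1$, the claim follows.
\smallskip

\emph{Step 3: different windows are compatible.} Let $u,u'$ belong to windows of
different cells, and let $y,y'$ be given by~\eqref{eq:near}.

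Suppose that both windows have type $j$. The two cubes $z+(t_j/T)Q$ are at
distance at least $\eta t_j/T$, so $\|y-y'\|\ge\eta t_j/(2T)$.
By~\eqref{eq:lip}, the vector $\xi=T(f(y)-f(y'))$ has norm at least
$\eta t_j/(2c)$. Therefore
\[
\|(u-u')-\xi\|\le2c_1\delta t_j\le\eps\|\xi\| .
\]
If the types differ, then $\|(u-u')-\xi\|$ is bounded while $\|\xi\|$ is of order
$T$, because the sets $A_j$ are disjoint and compact. So the inequality
$\|(u-u')-\xi\|\le\eps\|\xi\|$ holds again for large $T$.

In both cases strictness shows that $u-u'$ is a nonzero element of $\cK$. Thus
the windows are disjoint. Moreover, if we choose a separated subset in each
window, the union is separated.
\smallskip

\emph{Step 4: counting.} For large $T$ all windows lie in $TS^\theta$,
by~\eqref{eq:near}. Hence $Z(TS^\theta)\ge\prod_WZ(W)$. Each factor is at least
$1$ and satisfies~\eqref{eq:piece}, so
\begin{align*}
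T^{-d}\log Z(TS^\theta)
&\ge(1+\eta)^{-d}\sum_j\vol(A_j)(\sigma(\ell_j)-\eta)\\
&\ge(1+\eta)^{-d}\bigl(\cE(S)-\eta\sup\sigma-2\eta\vol(A)\bigr).
\end{align*}
Let $T\to\infty$, then $\eta\to0$, then $\theta\to0$.
\end{proof}

\subsection{Transfers}

Let $q\ge2$ be an integer, and let $i,j\in[p]$ with $|i-j|=1$. The \emph{transfer}
$g_{ij}$ and its integer versions $\gamma_u$, for $u=0,\ldots,q-1$, are defined by
\[
g_{ij}(x)=x+\frac{x_i}q\,(e_j-e_i),\qquad
\gamma_u(x)=x+\Bigl\lfloor\frac{x_i+u}q\Bigr\rfloor(e_j-e_i).
\]
They map $E$ to $E$ and $\Lambda$ to $\Lambda$, respectively. On $\Lambda$ they
differ by at most $1$ in norm.

Each of these maps changes the difference $y$ of two points into
$y+a(e_j-e_i)$, where $a$ lies between $0$ and $y_i$, inclusive. For $\gamma_u$
this holds because $\lfloor(s+u)/q\rfloor$ is nondecreasing and 1-Lipschitz in
$s\in\Z$. By (V2) and (V1), such a change does not increase $\var(y)$. Hence
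$g_{ij}$ and $\gamma_u$ take separated sets to separated sets.

\begin{lemma}\label{lm:transfer}
As $q\to\infty$, we have $P^+(K)\le P^+(g_{ij}K)+o(1)$, uniformly over compact
subsets $K$ of any fixed bounded set.
\end{lemma}

\begin{proof}
Let $0<\delta\le1$, and let $D\subseteq tK^\delta\cap\Lambda$ be separated. For
some $u$, the set
\[
D_0=\{x\in D\colon q\text{ divides }x_i+u\}
\]
has at most $|D|/q\le c_2t^d/q$ points, where $c_2$ depends only on the bounded
set.

The function $s-\lfloor(s+u)/q\rfloor$ increases by $1$ from $s-1$ to $s$, except
when $q$ divides $s+u$, in which case it stays constant. So it is injective on
the integers $s$ for which $q$ does not divide $s+u$. For $x\in D\setminus D_0$
we can therefore recover $x_i$, and then $x$, from $\gamma_u(x)$.

It follows that $D$ is determined by $u$, $D_0$ and
$D_1=\gamma_u(D\setminus D_0)$, and that $|D|=|D_0|+|D_1|$. The set $D_1$ is
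separated, and for large $t$ it lies in $t(g_{ij}K)^{3\delta}$.
Lemma~\ref{lm:sparse} now gives
\[
Z(tK^\delta)\le q\,e^{\psi(c_2/q)t^d}\,Z\bigl(t(g_{ij}K)^{3\delta}\bigr).
\]
Hence $P^+(K)\le P^+(g_{ij}K)+\psi(c_2/q)$.
\end{proof}

We use two classical theorems on total positivity; see~\cite{GK,Pi}.
\begin{itemize}
\item[(T1)] Let a $p\times p$ matrix be invertible, have nonnegative minors, and
have positive entries directly above and below the diagonal. Then all minors of
its $(p-1)$st power are positive.
\item[(T2)] Let all minors of a square matrix $g$ be positive, and let $x\ne0$.
Then $gx$ has at most $\var(x)$ sign changes, even if arbitrary signs are
assigned to its zero entries.
\end{itemize}
Multiply all the transfers $g_{ij}$ in some fixed order, and let $g=g^{(q)}$ be
the $(p-1)$st power of the product. Each $g_{ij}$ is a bidiagonal matrix with
nonnegative entries and positive diagonal, so it has nonnegative minors. By (T1),
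all minors of $g$ are positive. By (T2), $g$ maps $\cK\setminus\{0\}$ into the
interior of $\cK$ in $E$. Compactness of the unit sphere of $\cK$ then shows that
\begin{equation}\label{eq:strict}
gS\text{ is strict for every separated set }S.
\end{equation}

The number of factors in $g$ does not depend on $q$. Hence $g$ tends to the
identity as $q\to\infty$. Applying Lemma~\ref{lm:transfer} to the factors in
turn, we find numbers $\kappa_q\to0$ such that
\begin{equation}\label{eq:flat}
\sigma(\ell)=P^+(\ell Q)\le P^+(g\ell Q)+\kappa_q\qquad\text{for all }\ell\in\G .
\end{equation}

\begin{lemma}\label{lm:energy}
$\cE(S)\le\cE(gS)+\kappa_q\vol(\pi S)$ for every compact separated set $S$.
\end{lemma}

\begin{proof}
Let $f$ and $f'$ parametrize $S$ and $gS$ over $A=\pi S$ and $A'=\pi(gS)$.
By~\eqref{eq:lip}, the map $F=\pi gf$ is a bi-Lipschitz bijection from $A$ to
$A'$, and $f'\circ F=gf$ on $A$. So for almost every $x\in A$ the maps
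$\ell=Df(x)$ and $\ell'=Df'(F(x))$ belong to $\G$ and satisfy
$g\ell=\ell'\circ DF(x)$.

The set $g\ell Q$ is separated, and it is the image under $\ell'$ of a
parallelepiped of volume $|\det DF(x)|$. Applying Proposition~\ref{pr:upper} to
it and using~\eqref{eq:flat}, we get
\[
\sigma(Df(x))\le|\det DF(x)|\;\sigma\bigl(Df'(F(x))\bigr)+\kappa_q .
\]
Integrate over $A$ and apply the change of variables formula for Lipschitz
maps~\cite{EG}.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:var}}

We may assume that $K$ is nonempty. Let $S\subseteq K$ be compact and separated.
By Lemma~\ref{lm:energy}, \eqref{eq:strict} and Proposition~\ref{pr:glue},
\[
\cE(S)\le P^-(g^{(q)}S)+\kappa_q\vol(\pi S).
\]
For large $q$, the set $g^{(q)}S$ lies in any prescribed neighborhood of $K$.
So (P4) gives $\cE(S)\le P^-(K)$.

On the other hand, by Lemma~\ref{lm:select} and Proposition~\ref{pr:upper}, some
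such $S$ satisfies $P^+(K)\le\cE(S)$. Since $P^-(K)\le P^+(K)$, this
proves~\eqref{eq:var}. The proofs of Theorems~B and~A are now complete.
\hfill$\square$

\section{Limit shapes and chamber collections}\label{sec:concl}

Call a nonempty closed set $\cS\subseteq\cF$ a \emph{shape} if $\varphi_m(\cS)$ is
separated for all $m\ge3$. Always $H(\cS)\le h$, and we call a shape
\emph{optimal} if $H(\cS)=h$.

\begin{corollary}\label{cor:shape}
In each of the four settings an optimal shape exists. For every $\delta>0$ there
is $\beta>0$ such that, for large $n$, a uniformly random member of $\M_n$ is
$\delta$-close to some optimal shape with probability at least $1-e^{-\beta n^d}$.
\end{corollary}

\begin{proof}
For an optimal shape put $\delta_\cS=\delta$. For any other shape choose
$\delta_\cS>0$ so that $\limsup n^{-d}\log N_n(\cS,\delta_\cS)<h$. The shapes form
a compact space in the Hausdorff metric. So finitely many open balls, with
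centers $\cS$ and radii $\delta_\cS$, cover it.

By~\eqref{eq:prof} and the closedness of $\cK$, every limit point of the sets
$\{f_X\colon X\in\cC\}$, with $\cC\in\M_n$ and $n\to\infty$, is a shape. Hence,
for large $n$, each of these sets lies in one of the chosen balls. By Theorem~A,
the balls with non-optimal centers account for a fraction at most
$e^{-\beta n^d}$ of $\M_n$, for some $\beta>0$.
\end{proof}

Purity also holds relative to a permutation $\omega$ of $[n]$. An
\emph{$\omega$-chamber set} is a set that contains $j$ whenever it contains some
$i>j$ with $\omega(i)>\omega(j)$. Every maximal strongly separated collection of
such sets has ${\rm inv}(\omega)+n+1$ members~\cite{LZ}, where ${\rm inv}$ counts
inversions. The same is true of weakly separated collections~\cite[Theorem~A]{DKK}.

Fix $m\ge3$ and positive numbers $a_1,\ldots,a_m$ with sum $1$. Divide $[n]$ into
consecutive intervals $B_1,\ldots,B_m$ with $|B_j|/n\to a_j$. Let $\omega$ reverse
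the order of these intervals and preserve the order inside each. The
$\omega$-chamber sets are then the sets meeting every $B_j$ in an initial
segment. In setting (S) or (W), let $\M_n^\omega$ be the set of maximal
collections of such sets.

In setting (S) these are the rhombus tilings of a centrally symmetric $2m$-gon
with sides $|B_1|,\ldots,|B_m|$; cf.~\cite{El}. For $m=3$ they are counted by
MacMahon's formula. For $m\ge4$ no general formula is known; see~\cite{WDMB}.
\medskip

\noindent\textbf{Theorem A$'$}~ \emph{In settings} (S) \emph{and} (W) \emph{the
limit of $n^{-2}\log|\M_n^\omega|$ exists and depends only on $a_1,\ldots,a_m$.
If $h_m$ is its value for $a_1=\cdots=a_m=1/m$, then}
\[
0\le h-h_m=O(\log m/m).
\]

\begin{proof}
Define $\varphi$ as in Section~\ref{sec:proof}, using the present intervals. It
identifies the $\omega$-chamber sets with the lattice points of a polytope $K_n$.
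The polytopes $K_n/n$ converge to a polytope $K$ that has nonempty interior
in $E$.

For every $\delta>0$ and large $n$ we have $K_n\subseteq nK^\delta$. Also $K_n/n$
eventually contains a fixed neighborhood of $(1-\theta)K+\theta z$, for any
interior point $z$ of $K$ and any $\theta\in(0,1)$. By Theorem~\ref{tm:var} and
(P2), $n^{-2}\log Z(K_n)\to P(K)$.

Put $V={\rm inv}(\omega)+n+1$, so that $V/n^2\to v':=\sum_{i<j}a_ia_j$. Purity gives
\[
|\M_n^\omega|\,\lambda^V\le Z(K_n)\le|\M_n^\omega|\,(1+\lambda)^V .
\]
Hence the upper and lower limits of $n^{-2}\log|\M_n^\omega|$ both lie within
$v'/\lambda$ of $P(K)-v'\log\lambda$. Since $\lambda$ is arbitrary, they coincide.

Now take the blocks of Section~\ref{sec:compr}. Every member of $\M_n^\omega$
extends to a member of $\M_n$, and by maximality it is recovered from the
extension as the subcollection of compressed sets. Thus $h_m\le h$.

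Conversely, let $\cC\in\M_n$. Then $\bar\cC$ lies in a member of $\M_n^\omega$,
which has at most $V_n$ sets. By Proposition~\ref{pr:compr}(ii), $\bar\cC$ omits
at most $bn^2/m$ of them. So the number of collections $\bar\cC$ is at most
$|\M_n^\omega|\exp(O(n^2\log m/m))$. Proposition~\ref{pr:compr}(iii) finishes the
proof.
\end{proof}

Thus pseudoline arrangements made of $m$ bundles of non-crossing pseudolines,
the kind used for the known lower bounds, attain the true constant as
$m\to\infty$.
\medskip

\noindent\textbf{Remark.} Theorem~\ref{tm:var} holds for every $r$, but purity
fails in general once three or more sign changes are allowed~\cite{GP}. Our
argument therefore does not count the tilings of cyclic zonotopes of dimension
four or more.

\begin{thebibliography}{99}

\bibitem{CKP} H.~Cohn, R.~Kenyon and J.~Propp, A variational principle for domino
tilings, \textsl{J.~Amer. Math. Soc.} \textbf{14} (2001) 297--346.

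\bibitem{CDFS} F.~Cort\'es K\"uhnast, J.~Dallant, S.~Felsner and M.~Scheucher, An
improved lower bound on the number of pseudoline arrangements, in: \textsl{Proc.
40th Symposium on Computational Geometry}, 2024.

\bibitem{Da} J.~Dallant, Improved bound on the number of pseudoline arrangements
via the zone theorem, preprint, 2025.

\bibitem{DKK} V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, On maximal weakly
separated set-systems, \textsl{J.~Algebraic Combin.} \textbf{32} (2010) 497--531.

\bibitem{DM} A.~Dumitrescu and R.~Mandal, New lower bounds for the number of
pseudoline arrangements, \textsl{J.~Comput. Geom.} \textbf{11} (2020) 60--92.

\bibitem{El} S.~Elnitsky, Rhombic tilings of polygons and classes of reduced words
in Coxeter groups, \textsl{J.~Combin. Theory Ser.~A} \textbf{77} (1997) 193--221.

\bibitem{EG} L.C.~Evans and R.F.~Gariepy, \textsl{Measure Theory and Fine
Properties of Functions}, CRC Press, 1992.

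\bibitem{Fe} S.~Felsner, On the number of arrangements of pseudolines,
\textsl{Discrete Comput. Geom.} \textbf{18} (1997) 257--267.

\bibitem{FV} S.~Felsner and P.~Valtr, Coding and counting arrangements of
pseudolines, \textsl{Discrete Comput. Geom.} \textbf{46} (2011) 405--416.

\bibitem{Ga} P.~Galashin, Plabic graphs and zonotopal tilings, \textsl{Proc.
London Math. Soc.} \textbf{117} (2018) 661--681.

\bibitem{GP} P.~Galashin and A.~Postnikov, Purity and separation for oriented
matroids, \textsl{Mem. Amer. Math. Soc.} \textbf{289} (2023).

\bibitem{GK} F.R.~Gantmacher and M.G.~Krein, \textsl{Oscillation Matrices and
Kernels and Small Vibrations of Mechanical Systems}, AMS Chelsea, 2002.

\bibitem{Kn} D.E.~Knuth, \textsl{Axioms and Hulls}, Lecture Notes in Computer
Science \textbf{606}, Springer, 1992.

\bibitem{LZ} B.~Leclerc and A.~Zelevinsky, Quasicommuting families of quantum
Pl\"ucker coordinates, \textsl{Amer. Math. Soc. Transl. Ser.~2} \textbf{181}
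(1998) 85--108.

\bibitem{MT} G.~Menz and M.~Tassy, A variational principle for a non-integrable
model, \textsl{Probab. Theory Related Fields} \textbf{177} (2020) 747--822.

\bibitem{OPS} S.~Oh, A.~Postnikov and D.E.~Speyer, Weak separation and plabic
graphs, \textsl{Proc. London Math. Soc.} \textbf{110} (2015) 721--754.

\bibitem{Pi} A.~Pinkus, \textsl{Totally Positive Matrices}, Cambridge University
Press, 2010.

\bibitem{WDMB} M.~Widom, N.~Destainville, R.~Mosseri and F.~Bailly, Random tilings
of high symmetry II: boundary conditions and numerical studies,
\textsl{J.~Stat. Phys.} \textbf{120} (2005) 837--873.

\end{thebibliography}
\end{document}
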